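\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\logeps}{|\log\varepsilon|}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $\Gamma$-limit for nearly parallel vortex filaments]{A Short Proof of the $\Gamma$-Limit for Nearly Parallel Ginzburg-Landau Vortex Filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contreras and Jerrard identified the $\Gamma$-limit of the renormalized Ginzburg-Landau energy of $n$ nearly parallel vortex filaments in a cylinder. We give a short proof of their theorem. The a priori estimate comes from examining one cross-section, the one of least energy. The filaments, their $H^1$ bound and the flat convergence of the vorticity all come from a single inequality for the limiting current. The proof also shows that flat convergence requires only bounded renormalized energy, and not convergence of the energy.
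\end{abstract}

\maketitle

\section{Introduction}

For $\ep>0$ and a map $u\in H^1(\Omega;\C)$ on a domain $\Omega\subset\R^3$, consider the Ginzburg-Landau energy
\[
F_\ep(u):=\int_\Omega e_\ep(u),\qquad e_\ep(u):=\frac12|\nabla u|^2+\frac1{4\ep^2}(1-|u|^2)^2 .
\]
In this paper $\Omega=\omega\times(0,L)$, with coordinates $(x,z)$, and $\omega$ is a smooth, bounded, simply connected planar domain containing the origin. An integer $n\ge2$ is fixed.

To leading order, a vortex line costs $\pi\logeps$ per unit length \cite{JSo,ABO}. If $n$ such lines run along the axis at mutual distances of order
\[
h=h_\ep:=\logeps^{-1/2},
\]
then the cost of bending them is comparable to their planar interaction, found by Bethuel, Brezis and H\'elein \cite{BBH}. This leads to the functional
\begin{equation}\label{G0}
G_0(f):=\int_0^L\Big(\frac\pi2|f'|^2+W(f)\Big)dz,\qquad W(q):=-\pi\sum_{i\ne j}\log|q_i-q_j| ,
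\end{equation}
defined for $f\in H^1((0,L);(\R^2)^n)$, with values in $(-\infty,+\infty]$.

Del Pino and Kowalczyk \cite{DK} proposed $G_0$ as the effective energy of the filaments. Contreras and Jerrard \cite[Theorem 3]{CJ} proved that it is the $\Gamma$-limit of $F_\ep$ minus a divergent constant, and deduced the existence of solutions with clustered filaments. Jerrard and Smets \cite{JSm} built on that theorem in their study of the Gross-Pitaevskii flow. Rom\'an, Sandier and Serfaty \cite{RSS} obtained a counterpart for the magnetic model, using quantitative approximations of the vorticity. Our purpose is to give a much shorter proof of the theorem of \cite{CJ}, which is restated as Theorem \ref{main} below.

\subsection{Notation}

We write $B(r,a)$ for the open disc of radius $r$ centered at $a\in\R^2$, and $B(r):=B(r,0)$. For $u=u^1+iu^2$, let
\[
Ju:=du^1\wedge du^2,\qquad J_xu:=\det\nabla_xu,\qquad \star Ju(\varphi):=\int\varphi\wedge Ju ,
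\]
where $\varphi$ is a $1$-form. Thus $\star Ju(\phi\,dz)=\int\phi\,J_xu$, and $\star Ju(d\zeta)=0$ if $\zeta$ is Lipschitz and vanishes on the boundary. For a planar map $w$ we identify $Jw$ with $\det\nabla w=\frac12\operatorname{curl}j(w)$, where $j(w):=\operatorname{Im}(\bar w\nabla w)$.

The mass of a current $S$ is denoted by $M(S)$. Its flat norm in an open set $U$ is
\[
\|S\|_{F(U)}:=\sup\{S(\varphi):\ \varphi\in C_c^\infty(U),\ |\varphi|\le1,\ |d\varphi|\le1\}.
\]
For distributions this is the $W^{-1,1}(U)$ norm. If $M(S)<\infty$, approximation shows that $|S(\varphi)|\le C\|\varphi\|_{W^{1,\infty}}\|S\|_{F(U)}$ for Lipschitz forms vanishing on $\partial U$. To $f=(f_1,\dots,f_n)$ we associate the currents and the measure
\[
\Gamma_{f_i}(\varphi):=\int_0^L\big\langle\varphi(f_i(z),z),(f_i'(z),1)\big\rangle\,dz,\qquad
\int\phi\,\delta_{[f]}:=\sum_{i=1}^n\int_0^L\phi(f_i(z),z)\,dz .
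\]

Let $e^{2d}_\ep(u):=e_\ep(u)-\frac12|\partial_zu|^2$. Given a sequence $(u_\ep)\subset H^1(\Omega;\C)$ with $\ep\to0$, we set
\[
E_\ep(z):=\int_\omega e_\ep^{2d}(u_\ep(\cdot,z))\,dx,\qquad K_\ep:=\int_\Omega|\partial_zu_\ep|^2,\qquad v_\ep(x,z):=u_\ep(h_\ep x,z).
\]
Here $u_\ep(\cdot,z)$ is the trace, which exists for every $z\in[0,L]$, and $E_\ep(z):=+\infty$ if the trace is not in $H^1(\omega)$. Constants $C$ may depend on the sequence, but not on $\ep$.

\subsection{Sequences with $n$ filaments near the axis}

For $y\in\omega$, let $H(\cdot,y)$ be the harmonic function in $\omega$ that equals $-\log|\cdot-y|$ on $\partial\omega$. As in \cite{BBH}, put
\[
I(R,\ep):=\min\Big\{\int_{B(R)}e^{2d}_\ep(w):\ w=\frac x{|x|}\text{ on }\partial B(R)\Big\},\qquad
\gamma:=\lim_{\ep\to0}\big(I(1,\ep)+\pi\log\ep\big).
\]
For a length $\ell<1$ define
\[
m_\ep(\ell):=n(\pi\logeps+\gamma)+\pi n(n-1)|\log\ell|-\pi n^2H(0,0).
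\]
The renormalized energy of \cite{CJ} is $G_\ep:=F_\ep-L\,m_\ep(h_\ep)$, so that
\begin{equation}\label{split}
G_\ep(u_\ep)=\int_0^L\big(E_\ep(z)-m_\ep(h_\ep)\big)\,dz+\frac12K_\ep .
\end{equation}
We consider three alternative ways of requiring that $n$ filaments lie near the axis.
\begin{itemize}
\item[(A1)] $\int_0^L\|J_xu_\ep(\cdot,z)-n\pi\delta_0\|_{F(\omega)}\,dz\to0$, and there are $z_0\in[0,L]$ and $q^0\in(\R^2)^n$ with
\[
\Big\|J_xu_\ep(\cdot,z_0)-\pi\sum_i\delta_{h_\ep q_i^0}\Big\|_{F(\omega)}=o(h_\ep),\qquad E_\ep(z_0)\le C\logeps .
\]
\item[(A2)] $\int_0^L\|J_xu_\ep(\cdot,z)-n\pi\delta_0\|_{F(\omega)}\,dz\le Ch_\ep$.
\item[(A3)] There is $f\in H^1((0,L);(\R^2)^n)$ such that
\begin{equation}\label{comp}
J_xv_\ep\to\pi\delta_{[f]}\quad\text{in }W^{-1,1}(B(R)\times(0,L))\ \text{ for every }R>0 .
\end{equation}
\end{itemize}
The first two are the hypotheses of \cite{CJ}. The points $q^0_i$ need not be distinct.

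\subsection{The limiting energy and vorticity}

\begin{theorem}\label{main}
(a) Suppose that $G_\ep(u_\ep)\le C$ and that one of {\rm(A1)}, {\rm(A2)}, {\rm(A3)} holds. Then there are a subsequence and $f\in H^1((0,L);(\R^2)^n)$ such that \eqref{comp} holds and
\begin{equation}\label{liminf}
G_0(f)\le\liminf_{\ep\to0}G_\ep(u_\ep).
\end{equation}
Under {\rm(A1)}, $f(z_0)$ is a permutation of $q^0$.

(b) For every $f\in H^1((0,L);(\R^2)^n)$ there is a sequence $(u_\ep)\subset H^1(\Omega;\C)$ satisfying {\rm(A1)}, \eqref{comp} and
\begin{equation}\label{limsup}
\limsup_{\ep\to0}G_\ep(u_\ep)\le G_0(f).
\end{equation}

(c) Suppose that \eqref{comp} holds and $\limsup_{\ep\to0} G_\ep(u_\ep)<\infty$. Then, along the whole sequence, \eqref{liminf} holds and
\begin{equation}\label{flat}
\Big\|\star Jv_\ep-\pi\sum_{i=1}^n\Gamma_{f_i}\Big\|_{F(B(R)\times(0,L))}\to0\quad\text{for every }R>0 .
\end{equation}
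\end{theorem}

\begin{remark}
In \cite{CJ}, \eqref{flat} is stated for sequences satisfying \eqref{comp} and \eqref{limsup}, and is proved under the standing assumption $G_\ep(u_\ep)\le C$. Part (c) covers this. It also covers every sequence satisfying \eqref{comp} and \eqref{limsup} with $G_0(f)<\infty$.

Some energy bound is necessary. Multiplying the maps of part (b) by $e^{i\Theta_\ep z}$ leaves $J_xu_\ep$ unchanged and adds $\frac12\Theta_\ep\,d|u_\ep|^2\wedge dz$ to $Ju_\ep$. This destroys \eqref{flat} if $\Theta_\ep$ grows fast enough.
\end{remark}

\subsection{Outline of the proof}

From \cite{CJ} we keep the splitting \eqref{split}, the use of Fatou's lemma in $z$, and a provisional length scale defined in terms of $K_\ep$. We also keep the device of stretching the $z$ variable and freezing a slice, which appears in \cite[Lemma 10]{CJ} and goes back to Jerrard \cite{Jw}. A related anisotropic rescaling is used in \cite{RSS}. The external results that we need are stated in Section \ref{S.prelim}, and none comes from \cite{CJ}.

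\smallskip
{\bf The energy of a slice.} In Section \ref{S.2d} we bound the energy outside the vortex cores by completing a square against a truncated Green's function. Duality arguments of this kind are standard in the subject. Here one such computation produces the interaction $W$, the boundary term and the infinite cost of collisions. It replaces the ball construction in the appendix of \cite{CJ} and the many-vortex estimate of \cite{JSp2}.

\smallskip
{\bf The slice of least energy.} A main obstacle is that on a small set of heights the vortices might disappear, taking their energy with them. In \cite{CJ} the heights are sorted into good and bad ones, and a second ball construction shows that the bad ones are very expensive. We look only at a height that almost minimizes $E_\ep$. Its energy is $O(\logeps)$, so Lemma \ref{L.slice} compares its vorticity with the average vorticity and shows that it has $n$ vortices near the axis. The resulting lower bound holds at every height, by minimality. This gives both $K_\ep\le C$ and the minorant for Fatou's lemma.

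\smallskip
{\bf The filaments.} We apply the stretching to the whole limiting current instead of to pairs of slices. In the limit of infinite stretching, the current must point upward almost everywhere and have finite kinetic energy. Hence it is a sum of $n$ graphs of $H^1$ functions. No labelling of vortices from height to height is needed, and there are no horizontal pieces left to exclude in part (c).

\smallskip
{\bf The upper bound.} Section \ref{S.upper} uses a product of vortex profiles, as in \cite{CJ}, but with cores of size $O(\ep)$ and a phase correction independent of $z$. The estimates are then elementary.

\section{Preliminaries}\label{S.prelim}

For an integer multiplicity rectifiable $1$-current $T$ in $\R^3$, we write $\|T\|$ for its mass measure and $\xi=(\xi_x,\xi_z)\in\R^2\times\R$ for its unit tangent. The following compactness theorem is due to Jerrard and Soner \cite{JSo} and, in the flat norm, to Alberti, Baldo and Orlandi \cite[Theorem 1.1]{ABO}.

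\begin{theorem}\label{T.abo}
Let $U\subset\R^3$ be a bounded Lipschitz domain, and let $\int_Ue_\ep(V_\ep)\le C\logeps$. Then along a subsequence $\|\star JV_\ep-\pi T\|_{F(U)}\to0$, where $T$ is an integer multiplicity rectifiable $1$-current without boundary in $U$, and
\[
\pi M(T)\le\liminf_{\ep\to0}\frac1\logeps\int_Ue_\ep(V_\ep).
\]
\end{theorem}

Next is Federer's decomposition theorem \cite[4.2.25]{Fed}. See \cite{BDP} for a version that does not assume compact support.

\begin{theorem}\label{T.fed}
Let $T$ be an integer multiplicity rectifiable $1$-current in $\R^3$ with $M(T)+M(\partial T)<\infty$. Then $T$ is the sum of at most countably many currents $T_k$, each given by integration along a simple Lipschitz arc or loop, with $M(T)=\sum M(T_k)$ and $M(\partial T)=\sum M(\partial T_k)$.
\end{theorem}

Since the masses add up, there is no cancellation. Thus $\|T\|=\sum\|T_k\|$, the unit tangent of each curve is $\xi$ almost everywhere, and all endpoints lie in the support of $\partial T$.

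We also need two classical planar facts. The first is a restatement of the vortex ball and Jacobian estimates in \cite{SS}; see Appendix \ref{App}.

\begin{lemma}\label{L.atoms}
For every $\lambda>1$ there are $\alpha,C,\ep_0>0$ with the following property. If $\ep<\ep_0$ and $w\in H^1(\omega;\C)$ has energy $E=\int_\omega e_\ep^{2d}(w)$, then some finite integer combination $\nu$ of Dirac masses satisfies
\[
\pi|\nu|(\omega)\le\frac{\lambda E}\logeps,\qquad\|Jw-\pi\nu\|_{F(\omega)}\le C\ep^\alpha(1+E).
\]
\end{lemma}

The second is the lower bound for a single core.

\begin{theorem}\label{T.core}
For each integer $d\ge1$ there is $\gamma_d\in\R$, with $\gamma_1=\gamma$, such that for every disc $B(r,a)$, if $\|Jw_\ep-\pi d\,\delta_a\|_{F(B(r,a))}\to0$ then
\[
\liminf_{\ep\to0}\Big(\int_{B(r,a)}e_\ep^{2d}(w_\ep)-\pi d\log\frac r\ep\Big)\ge\gamma_d .
\]
\end{theorem}

See \cite[Theorem 1.3]{JSp1} for $d=1$, and \cite[Theorem 4.1]{AP} for general $d$. Scaling reduces the statement to the unit disc, where a diagonal argument shows that $\gamma_d$ can be taken independent of the sequence.

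Finally, we record how horizontal dilations act. Let $h_\ep\le\ell\le1$, and write $\phi_\ell:=\phi(\cdot/\ell)$, $\tilde w:=w(\ell\,\cdot)$ and $\ep':=\ep/\ell$. Then
\begin{equation}\label{scaling}
\int\phi\,J\tilde w=\int\phi_\ell\,Jw,\qquad\int_Ue^{2d}_{\ep'}(\tilde w)=\int_{\ell U}e^{2d}_\ep(w),\qquad\frac{|\log\ep'|}\logeps\to1 .
\end{equation}
In particular, an error $o(\ell)$ in $F(\omega)$ becomes an error $o(1)$ in the flat norm after dilation. We fix a radially nonincreasing cutoff $\eta\in C_c^\infty(B(2);[0,1])$ with $\eta=1$ on $B(1)$.

\section{A lower bound for the $2d$ energy}\label{S.2d}

\begin{proposition}\label{P.2d}
Let $h_\ep\le\ell=\ell_\ep\to0$. Suppose that $w_\ep\in H^1(\omega;\C)$ satisfy, for some $R>0$,
\begin{equation}\label{2d.hyp}
\int_\omega e^{2d}_\ep(w_\ep)\le(n\pi+o(1))\logeps,\qquad\liminf_{\ep\to0}\int_\omega\eta_{R\ell}\,Jw_\ep>(n-1)\pi .
\end{equation}
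Then there are a subsequence and $q\in(\R^2)^n$ such that
\begin{gather}
\Big\|Jw_\ep-\pi\sum_i\delta_{\ell q_i}\Big\|_{F(\omega)}=o(\ell),\label{2d.loc}\\
\liminf_{\ep\to0}\Big(\int_\omega e^{2d}_\ep(w_\ep)-m_\ep(\ell)\Big)\ge W(q).\label{2d.lb}
\end{gather}
\end{proposition}

\begin{proof}
{\bf Step 1.} Apply Lemma \ref{L.atoms} with $\lambda=1+\frac1{2n}$. For small $\ep$, the measure $\nu_\ep$ that it provides has $|\nu_\ep|(\omega)\le n$ and $\int\eta_{R\ell}\,d\nu_\ep>n-1$. Therefore $\nu_\ep=\sum_{i=1}^n\delta_{p_i^\ep}$ with $|p_i^\ep|\le2R\ell$. Passing to a subsequence along which $p^\ep_i/\ell\to q_i$, we obtain \eqref{2d.loc}.

{\bf Step 2.} Let $a_1,\dots,a_{n'}$ be the distinct points among the $q_i$, and let $d_1,\dots,d_{n'}$ be their multiplicities. For a parameter $s$, define radii $r_k$ by
\begin{equation}\label{radii}
d_k\log r_k+\sum_{l\ne k}d_l\log|a_k-a_l|=-s .
\end{equation}
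Then $r:=\max r_k\to0$ as $s\to\infty$. Fix $s$ so large that the closed discs $\overline{B(r_k,a_k)}$ are disjoint, and set
\[
D:=\bigcup_k\overline{B(\ell r_k,\ell a_k)},\qquad
\Psi(x):=-\sum_{i=1}^n\big(\log|x-\ell q_i|+H(x,\ell q_i)\big),\qquad t:=\min_D\Psi .
\]
We have $-\Delta\Psi=2\pi\sum\delta_{\ell q_i}$, with $\Psi>0$ in $\omega$ and $\Psi=0$ on $\partial\omega$. By \eqref{radii},
\begin{equation}\label{level}
t=n|\log\ell|-nH(0,0)+s+O(r)+O(\ell).
\end{equation}
The function $\psi:=\min(\Psi,t)$ vanishes on $\partial\omega$ and equals $t$ on $D$. It satisfies $\|\psi\|_{W^{1,\infty}}\le C_s/\ell$, and
\[
\int_\omega|\nabla\psi|^2=\int_\omega\nabla\psi\cdot\nabla\Psi=2\pi nt .
\]
Let $X:=(\partial_2\psi,-\partial_1\psi)$. Integrating by parts and using \eqref{2d.loc}, we find
\[
\int_\omega j(w_\ep)\cdot X=2\int_\omega\psi\,Jw_\ep=2\pi nt+o(1).
\]
Since $|j(w)|\le|w||\nabla w|$, two applications of Young's inequality give, for any map $w$,
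\[
j(w)\cdot X\le\frac12|\nabla w|^2+\frac12|w|^2|X|^2\le e^{2d}_\ep(w)+\frac12|X|^2+\frac{\ep^2}4|X|^4 .
\]
We integrate this over $\omega\setminus D$. As $X=0$ in $D$ and $\ep^2\ell^{-4}\to0$, the result is
\begin{equation}\label{outer}
\int_{\omega\setminus D}e^{2d}_\ep(w_\ep)\ge\pi nt-o(1).
\end{equation}

{\bf Step 3.} By \eqref{2d.loc} and \eqref{scaling}, Theorem \ref{T.core} applies to $w_\ep(\ell\,\cdot)$ on each $B(r_k,a_k)$, with parameter $\ep/\ell$. Hence
\[
\int_De^{2d}_\ep(w_\ep)\ge\pi n\log\frac\ell\ep+\sum_k\big(\pi d_k\log r_k+\gamma_{d_k}\big)-o(1).
\]
Add \eqref{outer}, and substitute \eqref{radii} and \eqref{level}. This shows that the left side of \eqref{2d.lb} is at least
\[
\pi(n-n')s-\pi\sum_{k\ne l}d_l\log|a_k-a_l|+\sum_k\gamma_{d_k}-n\gamma-O(r).
\]
As $s\to\infty$, this tends to $W(q)$ if $n'=n$, and to $+\infty$ if $n'<n$.
\end{proof}

\section{Compactness and the lower bound}\label{S.lower}

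In this section we prove part (a) of Theorem \ref{main}. Its energy hypothesis and \eqref{split} give
\begin{equation}\label{crude}
\int_0^LE_\ep\,dz+\frac12K_\ep\le(n\pi L+o(1))\logeps .
\end{equation}
A \emph{density} on an interval $Z$ will mean a nonnegative $\rho\in C_c^\infty(Z)$ of integral one; when no interval is named, $Z=(0,L)$. For $\phi\in C_c^\infty(\omega)$ we write
\[
N_\ep(\phi,z):=\int_\omega\phi\,J_xu_\ep(\cdot,z)\,dx,\qquad\bar N_\ep(\phi,\rho):=\int\rho(z)\,N_\ep(\phi,z)\,dz .
\]

\subsection{Stretching the vertical variable}

\begin{lemma}\label{L.stretch}
Let $Q=B(R)\times Z$, where $Z$ is a bounded open interval. Suppose that $V_\ep\in H^1(Q;\C)$ satisfy
\[
\limsup_{\ep\to0}\frac1\logeps\int_Qe^{2d}_\ep(V_\ep)\le A_x<\infty,\qquad\limsup_{\ep\to0}\frac1\logeps\int_Q|\partial_zV_\ep|^2\le A_z<\infty .
\]
Then any limit $T$ given by Theorem \ref{T.abo} satisfies
\begin{equation}\label{stretch}
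\pi\int\sqrt{\xi_z^2+\tau^2|\xi_x|^2}\;d\|T\|\le A_x+\frac{\tau^2}2A_z\qquad\text{for every }\tau>0 .
\end{equation}
In particular, $\pi\int|\xi_x|\,d\|T\|\le\sqrt{2A_xA_z}$.
\end{lemma}

\begin{proof}
The maps $V_\ep(x,\tau z)$ on $B(R)\times\tau^{-1}Z$ have energy at most $(A_x/\tau+\tau A_z/2+o(1))\logeps$. Their vorticities converge to $\pi$ times the image of $T$ under $(x,z)\mapsto(x,z/\tau)$. This image has mass $\int(\tau^{-2}\xi_z^2+|\xi_x|^2)^{1/2}\,d\|T\|$, so Theorem \ref{T.abo} yields \eqref{stretch}. For the last claim, discard $\xi_z$, divide by $\tau$ and optimize.
\end{proof}

The last claim is a non-sharp form of the product estimate of Sandier and Serfaty \cite{SSp}. We use it to compare one slice with an average of slices.

\begin{lemma}\label{L.slice}
Let $h_\ep\le\ell=\ell_\ep\to0$ and $Z=(z_1,z_2)\subset(0,L)$. Suppose that
\[
\limsup_{\ep\to0}\frac1\logeps\int_ZE_\ep\,dz\le A_x<\infty,\qquad\limsup_{\ep\to0}\frac{K_\ep}{\ell^2\logeps}\le A_z<\infty .
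\]
Let $z_\ep\in[z_1,z_2]$ satisfy $E_\ep(z_\ep)\le C\logeps$. Then for every $\phi\in C_c^\infty(\R^2)$ and every density $\rho$ on $Z$,
\[
\limsup_{\ep\to0}\big|N_\ep(\phi_\ell,z_\ep)-\bar N_\ep(\phi_\ell,\rho)\big|\le\sqrt{2A_xA_z}\;\|\nabla\phi\|_\infty .
\]
\end{lemma}

\begin{proof}
Pass to a subsequence that realizes the upper limit, and choose $R$ with $\phi\in C_c^\infty(B(R))$. We insert a slab of thickness $\delta>0$ at the height $z_\ep$. Let $\sigma_\ep:[z_1,z_2+\delta]\to[z_1,z_2]$ be the continuous surjection with slope $0$ on $[z_\ep,z_\ep+\delta]$ and slope $1$ elsewhere, and put
\[
V_\ep(x,z):=u_\ep(\ell x,\sigma_\ep(z))\qquad\text{on }Q:=B(R)\times(z_1,z_2+\delta).
\]
By \eqref{scaling}, Lemma \ref{L.stretch} applies to $V_\ep$ with parameter $\ep/\ell$ and constants $A_x+C\delta$ and $A_z$. Let $T$ be the limit along a further subsequence. Define
\[
\chi_\ep(z):=\int_{z_1}^{\sigma_\ep(z)}\rho\;-\;\frac{z-\sigma_\ep(z)}\delta .
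\]
These functions are uniformly Lipschitz, vanish at $z_1$ and $z_2+\delta$, and satisfy $|\chi_\ep|\le1$. The derivative $\chi_\ep'$ equals $-1/\delta$ in the slab and $\rho\circ\sigma_\ep$ outside it. Since $\star JV_\ep(d(\chi_\ep\phi))=0$,
\[
N_\ep(\phi_\ell,z_\ep)-\bar N_\ep(\phi_\ell,\rho)=-\star JV_\ep(\phi\chi_\ep'\,dz)=\star JV_\ep(\chi_\ep\,d\phi)=\pi T(\chi_\ep\,d\phi)+o(1),
\]
where the last step uses the flat convergence. The form $d\phi$ is horizontal, so
\[
|\pi T(\chi_\ep\,d\phi)|\le\sqrt{2(A_x+C\delta)A_z}\;\|\nabla\phi\|_\infty .
\]
Now let $\delta\to0$.
\end{proof}

We call a sequence of heights $z_\ep\in[0,L]$ an \emph{anchor} if
\[
E_\ep(z_\ep)\le C\logeps\qquad\text{and}\qquad\|J_xu_\ep(\cdot,z_\ep)-n\pi\delta_0\|_{F(\omega)}\le Ch_\ep .
\]

\begin{corollary}\label{C.flux}
Assume \eqref{crude}, and let $h_\ep\le\ell\to0$ and $K_\ep\le C\ell^2\logeps$. If there is an anchor, then for all densities $\rho$ and all $R\ge1$,
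\[
\limsup_{\ep\to0}|\bar N_\ep(\eta_{R\ell},\rho)-n\pi|\le C/R ,
\]
with $C$ independent of $R$.
\end{corollary}

\begin{proof}
At the anchor, $|N_\ep(\eta_{R\ell},z_\ep)-n\pi|\le Ch_\ep\big(1+\frac1{R\ell}\big)\le C/R+o(1)$. Apply Lemma \ref{L.slice} with $Z=(0,L)$ and $\phi=\eta_R$.
\end{proof}

\subsection{The slice of least energy}

\begin{proposition}\label{P.apriori}
Under the hypotheses of Theorem \ref{main}(a), there is a subsequence along which an anchor exists and
\begin{equation}\label{apriori}
K_\ep\le C,\qquad\inf_{z\in[0,L]}E_\ep(z)\ge m_\ep(h_\ep)-C .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} We first show that $K_\ep=o(\logeps)$. Let $\phi^\ep\in C_c^\infty(\omega)$ satisfy $|\phi^\ep|\le1$ and $|\nabla\phi^\ep|\le C/h$. By Lemma \ref{L.atoms},
\[
|N_\ep(\phi^\ep,z)|\le\frac{\lambda E_\ep(z)}\logeps+\frac{C\ep^\alpha}h\big(1+E_\ep(z)\big).
\]
We integrate against a density $\rho$. Since $\lambda>1$ is arbitrary and \eqref{crude} holds,
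\begin{equation}\label{avg}
|\bar N_\ep(\phi^\ep,\rho)|\le\frac{\|\rho\|_\infty}\logeps\int_0^LE_\ep\,dz+o(1).
\end{equation}
Under (A1) or (A2), take $\phi^\ep=\eta_r$ with $r$ small and fixed. Under (A3), take $\phi^\ep=\eta_{R_0h}$ with $R_0>\max_i\|f_i\|_\infty$. In every case $\bar N_\ep(\phi^\ep,\rho)\to n\pi$. Letting $\|\rho\|_\infty\searrow1/L$, we find that $\int_0^LE_\ep\,dz\ge(n\pi L-o(1))\logeps$. The claim now follows from \eqref{crude}. Consequently
\[
\ell:=h\sqrt{1+K_\ep}\qquad\text{satisfies}\qquad h\le\ell\to0,\quad K_\ep\le\ell^2\logeps .
\]

{\bf Step 2.} We claim that for a suitable density $\rho$ and all large $R$,
\begin{equation}\label{degree}
\liminf_{\ep\to0}\bar N_\ep(\eta_{R\ell},\rho)\ge\big(n-\tfrac12\big)\pi .
\end{equation}
Under (A1), $z_0$ is an anchor. Under (A2), an anchor is given by any height at which
\[
h^{-1}\|J_xu_\ep(\cdot,z)-n\pi\delta_0\|_{F(\omega)}+E_\ep(z)/\logeps
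\]
does not exceed its mean value. In both cases \eqref{degree} follows from Corollary \ref{C.flux}.

Under (A3), let $R\ge R_0$. Then $\eta_{R_0h}\le\eta_{R\ell}$, so \eqref{avg} applies to $\phi^\ep=2\eta_{R_0h}-\eta_{R\ell}$. Together with \eqref{crude}, it gives
\[
2n\pi-\bar N_\ep(\eta_{R\ell},\rho)\le n\pi L\|\rho\|_\infty+o(1).
\]
This implies \eqref{degree} if $L\|\rho\|_\infty\le1+\frac1{2n}$.

{\bf Step 3.} Choose $z_\ep^*\in[0,L]$ with $E_\ep(z^*_\ep)\le\inf E_\ep+1$. By \eqref{crude}, $E_\ep(z_\ep^*)\le(n\pi+o(1))\logeps$. We may therefore apply Lemma \ref{L.slice} at $z^*_\ep$, with $Z=(0,L)$ and $\phi=\eta_R$. In view of \eqref{degree},
\[
\liminf_{\ep\to0}N_\ep(\eta_{R\ell},z_\ep^*)\ge\big(n-\tfrac12\big)\pi-C/R>(n-1)\pi
\]
for large $R$. So $w_\ep=u_\ep(\cdot,z_\ep^*)$ satisfies \eqref{2d.hyp}. As $W(q)>-\infty$, Proposition \ref{P.2d} shows that along a subsequence
\begin{equation}\label{inf}
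\inf E_\ep\ge m_\ep(\ell)-C=m_\ep(h)-\frac\pi2n(n-1)\log(1+K_\ep)-C .
\end{equation}
Inserting this in \eqref{split}, we obtain $K_\ep\le C+C\log(1+K_\ep)$. Thus $K_\ep$ is bounded, and \eqref{inf} gives the second part of \eqref{apriori}. Finally, $\ell\le Ch$, so \eqref{2d.loc} shows that $(z^*_\ep)$ is an anchor.
\end{proof}

\subsection{The limiting current is a sum of graphs}

From now on we work along the subsequence of Proposition \ref{P.apriori}, refined so that $K_\ep$ converges to a limit $K$.

\begin{proposition}\label{P.graphs}
Along a further subsequence, \eqref{flat} holds for some $f\in H^1((0,L);(\R^2)^n)$ with $\pi\int_0^L|f'|^2\,dz\le K$.
\end{proposition}

\begin{proof}
{\bf Step 1.} For every $R$, the maps $v_\ep$ satisfy the hypotheses of Lemma \ref{L.stretch} on $B(R)\times(0,L)$, with parameter $\ep/h$, $A_x=n\pi L$ and $A_z=K$. By a diagonal argument, $\star Jv_\ep\to\pi T$ in the flat norm of each of these cylinders. Here $T$ is an integer multiplicity rectifiable current without boundary in the strip $\R^2\times(0,L)$. Letting $R\to\infty$ in \eqref{stretch}, we get
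\begin{equation}\label{stretch2}
\pi\int\sqrt{\xi_z^2+\tau^2|\xi_x|^2}\;d\|T\|\le n\pi L+\frac{\tau^2}2K\qquad\text{for every }\tau>0 .
\end{equation}
In particular $M(T)<\infty$.

Corollary \ref{C.flux}, with $\ell=h$, gives $|T(\eta_R\,\rho\,dz)-n|\le C/R$. Hence $\int\rho(z)\,\xi_z\,d\|T\|=n$ for every density $\rho$. In other words,
\begin{equation}\label{flux}
\text{the projection of the measure $\xi_z\|T\|$ onto $(0,L)$ is $n\,dz$.}
\end{equation}
Subtracting $\pi\int\xi_z\,d\|T\|=n\pi L$ from \eqref{stretch2}, we arrive at
\[
\pi\int\frac{\sqrt{\xi_z^2+\tau^2|\xi_x|^2}-\xi_z}{\tau^2}\;d\|T\|\le\frac K2 .
\]
The integrand is nonnegative. As $\tau\to0$, it tends to $|\xi_x|^2/(2\xi_z)$ where $\xi_z>0$, and to $+\infty$ elsewhere. By Fatou's lemma,
\begin{equation}\label{upward}
\xi_z>0\quad\|T\|\text{-a.e.},\qquad\pi\int\frac{|\xi_x|^2}{\xi_z}\,d\|T\|\le K .
\end{equation}

{\bf Step 2.} Extend $T$ by zero to $\R^3$. Its boundary is supported in the planes $z=0$ and $z=L$. To see that the boundary has finite mass, we use cutoffs as in \cite[Lemma 15]{CJ}. Take $\chi_k\in C_c^\infty((0,L);[0,1])$ with $\chi_k\to1$ pointwise and $\int|\chi_k'|=2$. For $\zeta\in C_c^\infty(\R^3)$, \eqref{flux} and \eqref{upward} give
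\[
|T(d\zeta)|=\lim_k|T(\chi_k\,d\zeta)|=\lim_k|T(\zeta\chi_k'\,dz)|\le2n\|\zeta\|_\infty .
\]

We can now decompose $T$ into curves by Theorem \ref{T.fed}, and parametrize each by arclength. Along each curve, the height has derivative $\xi_z>0$ almost everywhere. So the curve is not a loop, and it runs from $z=0$ to $z=L$. It contributes $L$ to $\int\xi_z\,d\|T\|=nL$, so there are exactly $n$ curves.

A Lipschitz function on an interval whose derivative is positive almost everywhere has an absolutely continuous inverse. The curves are therefore the graphs of absolutely continuous functions $f_1,\dots,f_n$, with $f_i'=\xi_x/\xi_z$. Thus $T=\sum\Gamma_{f_i}$, and by a change of variables
\[
\pi\int_0^L|f'|^2\,dz=\pi\int\frac{|\xi_x|^2}{\xi_z}\,d\|T\|\le K .\qedhere
\]
\end{proof}

\subsection{End of the proof of part (a)}

We may assume from the outset that $G_\ep(u_\ep)$ tends to its lower limit. Let $f$ be given by Proposition \ref{P.graphs}. Testing \eqref{flat} with forms $\phi\,dz$ gives \eqref{comp}.

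{\bf Step 1.} Fix $z\in[0,L]$. We claim that along any subsequence with $E_\ep(z)\le C\logeps$,
\begin{equation}\label{trace}
N_\ep(\phi_h,z)\to\pi\sum_i\phi(f_i(z))\qquad\text{for all }\phi\in C_c^\infty(\R^2).
\end{equation}
Let $Z\subset(0,L)$ be an interval whose closure contains $z$, and let $\rho$ be a density on $Z$. By \eqref{crude}, and by \eqref{apriori} applied outside $Z$, we have $\int_ZE_\ep\le(n\pi|Z|+o(1))\logeps$. Then Lemma \ref{L.slice} and \eqref{comp} give
\[
\limsup_{\ep\to0}\Big|N_\ep(\phi_h,z)-\pi\sum_i\int_Z\rho\;\phi\circ f_i\Big|\le\sqrt{2n\pi|Z|K}\;\|\nabla\phi\|_\infty .
\]
Since $f$ is continuous, \eqref{trace} follows on letting $|Z|\to0$. Under (A1) we may take $z=z_0$, and we conclude that $f(z_0)$ is a permutation of $q^0$.

{\bf Step 2.} Next, for every $z\in[0,L]$,
\begin{equation}\label{pointwise}
\liminf_{\ep\to0}\big(E_\ep(z)-m_\ep(h)\big)\ge W(f(z)).
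\end{equation}
Indeed, suppose that the left side is finite, and take a subsequence that realizes it. By \eqref{trace}, the maps $u_\ep(\cdot,z)$ satisfy \eqref{2d.hyp} with $\ell=h$ and $R$ large. Comparing \eqref{2d.loc} with \eqref{trace}, we see that the point $q$ of Proposition \ref{P.2d} is a permutation of $f(z)$. So \eqref{2d.lb} gives \eqref{pointwise}.

By \eqref{apriori}, the functions $E_\ep-m_\ep(h)$ are uniformly bounded below. Fatou's lemma, \eqref{split} and Proposition \ref{P.graphs} now yield
\[
\liminf_{\ep\to0}G_\ep(u_\ep)\ge\int_0^LW(f)\,dz+\frac K2\ge G_0(f).
\]
This proves part (a). \qed

\section{Improved compactness and the upper bound}\label{S.upper}

\subsection{Proof of part (c)}

The hypotheses of part (a) hold for small $\ep$, with alternative (A3). By Section \ref{S.lower}, every subsequence has a further subsequence along which \eqref{comp}, \eqref{liminf} and \eqref{flat} hold with some $g$ in place of $f$. Then $\delta_{[g]}=\delta_{[f]}$, so by continuity $g(z)$ is a permutation of $f(z)$ for every $z$.

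Two $H^1$ functions have the same derivative almost everywhere on the set where they agree. Hence for almost every $z$, the lists $(g_i(z),g_i'(z))_i$ and $(f_i(z),f_i'(z))_i$ coincide up to order. It follows that $\sum\Gamma_{g_i}=\sum\Gamma_{f_i}$ and $G_0(g)=G_0(f)$. Since the first subsequence was arbitrary, \eqref{liminf} and \eqref{flat} hold for the whole sequence. \qed

\subsection{A recovery sequence}

We call $f$ \emph{collision-free} if $f_i(z)\ne f_j(z)$ for all $z\in[0,L]$ and $i\ne j$. As in \cite[Lemma 17]{CJ}, collisions can be removed by translating the filaments. We control the energy by averaging over the translations, an idea used by Marchal \cite{Mar} in the $n$-body problem.

\begin{lemma}\label{L.shift}
For every $f\in H^1((0,L);(\R^2)^n)$ and $\delta>0$, there is $a\in B(\delta)^n$ such that $f+a$ is collision-free and $G_0(f+a)\le G_0(f)$.
\end{lemma}

\begin{proof}
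The curves $f_i-f_j$ are rectifiable, so their images have zero area. Hence $f+a$ is collision-free for almost every $a$. Since $-\log|\cdot|$ is superharmonic, the mean of $G_0(f+a)$ over $a\in B(\delta)^n$ is at most $G_0(f)$. Therefore $G_0(f+a)\le G_0(f)$ on a set of positive measure.
\end{proof}

For $\Lambda\ge1$ let $\theta(\Lambda):=I(\Lambda,1)-\pi\log\Lambda-\gamma$. Since $I(\Lambda,1)=I(1,1/\Lambda)$, we have $\theta(\Lambda)\to0$ as $\Lambda\to\infty$.

\begin{lemma}\label{L.recovery}
Let $f\in H^1((0,L);(\R^2)^n)$ be collision-free, and fix $\Lambda\ge1$. There are maps $u_\ep\in H^1(\Omega;\C)$ such that $\limsup_{\ep\to0} K_\ep\le\pi\int_0^L|f'|^2dz$ and, uniformly in $z\in[0,L]$,
\begin{gather}
E_\ep(z)=m_\ep(h)+W(f(z))+n\theta(\Lambda)+o(1),\label{rec.E}\\
\Big\|J_xu_\ep(\cdot,z)-\pi\sum_j\delta_{hf_j(z)}\Big\|_{F(\omega)}\le C\ep .\label{rec.J}
\end{gather}
\end{lemma}

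\begin{proof}
Let $P$ be a minimizer for $I(\Lambda,1)$, extended by $x/|x|$ outside $B(\Lambda)$. It is Lipschitz, with $|P|\le1$. Thus $P_\ep:=P(\cdot/\ep)$ satisfies $|\nabla P_\ep|\le C/\max(|x|,\ep)$. Write $\nabla^\perp:=(-\partial_2,\partial_1)$. As $\omega$ is simply connected, there is a smooth function $\beta$ on $\bar\omega$ with $\nabla\beta=n\nabla^\perp H(\cdot,0)$. Define
\[
u_\ep(x,z):=e^{i\beta(x)}\prod_{j=1}^nP_\ep(x-p_j),\qquad p_j:=hf_j(z).
\]
We have $|p_j|\le Ch$ and $|p_i-p_j|\ge h/C$ for $i\neq j$. So for small $\ep$, the discs $D_j:=B(\Lambda\ep,p_j)$ are disjoint and lie in $\omega$.

{\bf Step 1.} Outside these discs, $|u_\ep|=1$ and the horizontal gradient of the phase is $-\nabla^\perp\Psi$, where
\[
\Psi(x):=-\sum_j\log|x-p_j|-nH(x,0).
\]
This function is harmonic away from the $p_j$. On $\partial\omega$ we have $\Psi=O(h)$ and $\nabla\Psi=O(1)$. On $\partial D_j$, the radial derivative of $\Psi$ is $-(\Lambda\ep)^{-1}+O(1/h)$, and $\Psi=b_j+o(1)$ with
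\[
b_j:=-\log(\Lambda\ep)+(n-1)|\log h|-\sum_{i\ne j}\log|f_i(z)-f_j(z)|-nH(0,0).
\]
By Green's formula, the $2d$ energy outside the discs is $\pi\sum_jb_j+o(1)$.

In $D_j$, the map $u_\ep$ is $P_\ep(\cdot-p_j)$ times a unimodular factor whose horizontal gradient is $O(1/h)$. Its $2d$ energy there is thus $I(\Lambda,1)+O(\ep/h)$. Adding these contributions gives \eqref{rec.E}.

The Jacobian $J_xu_\ep$ vanishes outside the discs. In each $D_j$ it is $O(\ep^{-2})$, and its integral is $\pi$ because the degree on $\partial D_j$ is one. This gives \eqref{rec.J}.

{\bf Step 2.} We have $|\partial_zu_\ep|\le h\sum_j|f_j'\cdot\nabla P_\ep(x-p_j)|$. In polar coordinates, and for $i\neq j$ in the second estimate,
\[
\int_\omega|f_j'\cdot\nabla P_\ep(x-p_j)|^2dx\le(\pi\logeps+C)|f_j'|^2,\qquad\int_\omega\frac{dx}{|x-p_i||x-p_j|}\le C|\log h| .
\]
Expanding the square and recalling that $h^2\logeps=1$, we obtain
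\[
\int_\omega|\partial_zu_\ep|^2dx\le\big(\pi+Ch^2|\log h|\big)|f'(z)|^2 .
\]
Integration in $z$ gives the bound on $K_\ep$.
\end{proof}

\begin{proof}[Proof of part (b)]
For each $k$, apply Lemma \ref{L.shift} with $\delta=1/k$. Then apply Lemma \ref{L.recovery} to $f+a$, with $\Lambda$ so large that $nL|\theta(\Lambda)|\le1/k$. We obtain maps $u_\ep^k$ and numbers $\ep_k\searrow0$ such that for $\ep\le\ep_k$ and all $z\in[0,L]$,
\begin{gather*}
G_\ep(u_\ep^k)\le G_0(f)+\frac2k,\qquad\int_\omega e_\ep^{2d}(u^k_\ep(\cdot,z))\,dx\le(n\pi+1)\logeps,\\
\Big\|J_xu^k_\ep(\cdot,z)-\pi\sum_j\delta_{hf_j(z)}\Big\|_{F(\omega)}\le\frac{(n\pi+1)h}k .
\end{gather*}
Set $u_\ep:=u_\ep^k$ for $\ep_{k+1}<\ep\le\ep_k$. The first bound gives \eqref{limsup}. The other two give (A1), for any $z_0$ and with $q^0=f(z_0)$. The third, after rescaling and integration in $z$, gives \eqref{comp}.
\end{proof}

\appendix
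\section{Proof of Lemma \ref{L.atoms}}\label{App}

Theorems 4.1 and 6.1 of \cite{SS}, with zero magnetic potential, contain the following statement. Let $b\in(0,1)$ and $\ep<\ep_0(b)$. Suppose that $w$ is $C^1$ with energy $E\le\ep^{b-1}$, and let $C\ep^{b/2}<r<1$. Then there is a finite integer combination $\nu$ of Dirac masses, of total variation $d$, such that
\[
d\le\frac{CE}{b\logeps},\qquad E\ge\pi d\Big(\log\frac r{d\ep}-C\Big)\ \text{ if }d\ne0,\qquad\|Jw-\pi\nu\|_{F(\omega)}\le Cr(1+E).
\]

By density, and at the cost of slightly larger $\lambda$ and $C$, it suffices to prove the lemma for smooth $w$. Choose $a\in(0,\frac13)$ with $(1-2a)\lambda>1$, and put $\alpha:=a/2$.

If $E\le\ep^{-a}$, take $b=1-a$ and $r=\ep^a$. For small $\ep$ we have $d\le\ep^{-a}$. Hence $E\ge\pi d\,((1-2a)\logeps-C)$, and both conclusions follow.

If $E>\ep^{-a}$, take $\nu=0$. Since $\|w\|_{L^2}^2\le C(1+\ep\sqrt E)$,
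\[
\|Jw\|_{F(\omega)}\le\tfrac12\|w\|_{L^2}\|\nabla w\|_{L^2}\le C(\sqrt E+\ep E)\le C\ep^{\alpha}E .
\]
This completes the proof. \qed

\end{document}
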